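\documentclass{scrartcl}
\KOMAoptions{parskip=half,paper=a4,abstract=on}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\T}{\mathbb T}
\newcommand*{\aA}{\mathcal A}
\newcommand*{\aB}{\mathcal B}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cE}{\mathcal E}
\newcommand*{\hH}{\mathfrak H}
\newcommand*{\hK}{\mathfrak K}
\newcommand*{\Dref}{D_{\mathrm{ref}}}
\newcommand*{\Drefbar}{\bar D_{\mathrm{ref}}}
\newcommand*{\alg}{\mathrm{alg}}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Irr}{Irr}
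\DeclareMathOperator{\Lie}{L}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of the lifting theorem for spectral triples
on noncommutative principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a free action of a compact Lie group on a unital C$^*$-algebra, Schwieger
and Wagner lifted spectral triples from the fixed point algebra to the whole
algebra. We give a short, self-contained proof of their theorem. It rests on
the observation that the commutator of the horizontal Dirac operator with an
equivariant matrix is an intertwiner. An example shows that their formula for
the domain of the lifted operator needs a uniform bound, which the hypotheses
of their commutator estimate supply.
\end{abstract}

\section{Introduction}

A free action of a compact Lie group $G$ on a unital C$^*$-algebra $\aA$ is the
noncommutative counterpart of a principal bundle, with the fixed point algebra
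$\aB$ as its base. In Riemannian geometry, a Dirac operator on the total space
of such a bundle can be assembled from one on the base and one on the group.
Schwieger and Wagner \cite[Thm.~5.13 and Cor.~5.16]{SW} did the same for
spectral triples, under two conditions on the factor system of the action: a
smoothness condition~(S) and a uniform bound~(U), both recalled in
Section~\ref{sec:lift}.

The aim of this article is a simpler proof of their theorem. The central task
is to bound the commutators of the horizontal part $D_h$ of the Dirac operator.
This operator is defined separately on each isotypic component, whereas
multiplication by an element of $\aA$ mixes the components according to the
fusion rules of $G$. We therefore do not treat elements one at a time. We
collect them into equivariant matrices $x$. Then $[D_h,x]$ is an intertwiner,
so it is block diagonal, and each block is computed in one line. The blocks are
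compressions of the operators that occur in~(U).

Under (S) and (U) we obtain the theorem for the same algebra, Hilbert space,
representation, operator and domain as in \cite{SW}. Self-adjointness and
compactness of the resolvent are asserted there under (S) alone, and we prove
them under (S) alone as well. In that generality one correction is unavoidable:
the operator has to be defined as a closure, because the formula for its domain
in \cite{SW} can fail (Section~\ref{sec:example}).

\subsection*{Survey of related work}

Lifts to crossed products go back to Bellissard, Marcolli, and Reihani
\cite{BMR}; see also \cite{HSWZ}. Circle bundles were studied by D\k{a}browski
and Sitarz \cite{DS} and, from the metric point of view, by Kaad \cite{Kaad}.
\'Ca\'ci\'c and Mesland \cite{CM} developed gauge theory for principal spectral
triples over compact connected Lie groups. Farsi and Latr\'emoli\`ere \cite{FL}
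review the construction of \cite{SW} and study its collapse onto the base.

The proof in \cite{SW} first recasts freeness in terms of multipliers and
analyzes covariant representations. It then computes with explicit formulas for
products, and refers to \cite{SW3} for the involution. Its analytic part uses
an essential self-adjointness result of Gabriel and Grensing \cite{GG}, the
compactness of the resolvent of the Dirac operator of $G$, and the product
theorem of D\k{a}browski and Dossena \cite{DD}. None of these steps is needed
here. Our tools are Peter--Weyl theory, induced representations, and textbook
facts on self-adjoint operators.

The closest later work is Wagner's lifting theorem for saturated Fell bundles
\cite{W}, which covers free actions of compact Abelian groups. As we do, he
works in the induced representation of Rieffel \cite{R}, and he computes the
norm of a commutator as a supremum over blocks. His argument uses that a
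homogeneous element permutes the blocks, which fails for non-Abelian $G$.
Passing to equivariant matrices removes this obstacle. The device is familiar
from the Wigner--Eckart theorem on tensor operators. The construction itself is
due to \cite{SW}, and so is the perturbation argument in
Lemma~\ref{lem:compress}. Comparing the square of a Dirac operator with the
Casimir operator, as in Lemma~\ref{lem:vertical}, is classical; see \cite{P}.

\subsection*{Organization of the article}

Section~\ref{sec:pre} fixes notation and states two elementary lemmas, which
are proved in Appendix~\ref{sec:app}. The proof of the theorem occupies
Section~\ref{sec:lift} and has four steps:
\begin{enumerate}
\item We show that the smooth elements form a dense $^*$-algebra
  (Lemma~\ref{lem:algebra}).
\item We induce the given representation from $\aB$ to $\aA$
  (Lemma~\ref{lem:rep}).
\item We compute the commutators of $D_h$ (Lemma~\ref{lem:key}).
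\item We add the vertical operator, one isotypic component at a time
  (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\end{enumerate}
Section~\ref{sec:example} contains the example on the domain.

\section{Preliminaries and notation}\label{sec:pre}

Inner products are linear in the second variable, and $^*$-representations are
unital. A \emph{matrix} over an algebra $\aA$ is an element of
$\aA\otimes\mathcal L(V,V')$, where $V$ and $V'$ are finite-dimensional Hilbert
spaces. Tensor factors on which a map acts as the identity are usually omitted.

\paragraph*{About groups}
Throughout, $G$ is a compact Lie group, not necessarily connected, with Haar
probability measure. The letters $\rho,\rho'$ denote finite-dimensional unitary
representations, on spaces $V_\rho,V_{\rho'}$. The letters $\sigma,\tau$ denote
members of a set $\Irr(G)$ of representatives of the irreducible ones, and $1$
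is the trivial representation.

Let $u$ be a strongly continuous unitary representation of $G$ on a Hilbert
space $\hK$. For an invariant subspace $\cE\subseteq\hK$ put
$\cE[\rho]:=(\cE\otimes V_\rho)^G$. By the Peter--Weyl theorem
\cite[Ch.~5]{F}, the maps
$\zeta\otimes\bar v\mapsto(\dim V_\tau)^{1/2}(1\otimes v^*)\zeta$ give a
unitary identification
\begin{equation}\label{eq:PW}
  \hK=\bigoplus_\tau \hK[\tau]\otimes\bar V_\tau,
  \qquad u_g=\bigoplus_\tau 1\otimes\bar\tau_g .
\end{equation}
Suppose that $\cE$ consists of \emph{$G$-finite} vectors, that is, vectors
whose orbits span finite-dimensional spaces. Then $\cE$ is the algebraic direct
sum of the spaces $\cE[\tau]\otimes\bar V_\tau$. For an equivariant linear map
$C$ from $\cE$ to another unitary representation $\hK'$, let
$C[\rho]:\cE[\rho]\to\hK'[\rho]$ be the restriction of $C\otimes 1$. Then
$C=\bigoplus_\tau C[\tau]\otimes 1$. In particular, the maps $C[\tau]$ may be
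prescribed arbitrarily, and
\begin{equation}\label{eq:sup}
  \norm{C}=\sup_\tau\,\norm{C[\tau]}\in[0,\infty].
\end{equation}

\paragraph*{About unbounded operators}
We use the following standard facts; see \cite[Ch.~VIII and Sec.~X.2]{RS}.
A symmetric operator $Q$ is essentially self-adjoint if $Q\pm i$ have dense
range, and then its closure $\bar Q$ contains every symmetric extension of $Q$.
If a bounded operator preserves $\dom Q$ and has bounded commutator with $Q$,
then the same holds with $\bar Q$ in place of $Q$. Adding a bounded symmetric
operator preserves self-adjointness and, by the resolvent identity, compactness
of the resolvent.

\begin{lemma}\label{lem:compress}
Let $Q$ be self-adjoint and let $p$ be an orthogonal projection such that
$p\dom Q\subseteq\dom Q$ and $[Q,p]$ is bounded. Then $pQp$, with domain
$p\dom Q$, is self-adjoint on the range of $p$. It has compact resolvent if $Q$
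does.
\end{lemma}

\paragraph*{About Clifford algebras}
Fix an $\Ad$-invariant inner product on the Lie algebra $\Lie(G)$ and an
orthonormal basis $X_1,\dots,X_n$. Fix also a $^*$-representation of the
Clifford algebra on a nonzero finite-dimensional Hilbert space $S$. This means
skew-adjoint operators $F_1,\dots,F_n$ with $F_jF_k+F_kF_j=-2\delta_{jk}$.
Define self-adjoint operators
\[
  T_\tau:=\sum_k d\bar\tau(X_k)\otimes F_k
  \qquad\text{on }\bar V_\tau\otimes S,
\]
and let $m_\tau$ be the least absolute value of an eigenvalue of $T_\tau$.

\begin{lemma}\label{lem:vertical}
For each $R\ge0$, only finitely many $\tau\in\Irr(G)$ satisfy $m_\tau\le R$.
\end{lemma}

\paragraph*{About spectral triples}
A \emph{spectral triple} $(\aB_0,\pi_\aB,\hH_\aB,D)$ on a unital C$^*$-algebra
$\aB$ has four ingredients: a dense unital $^*$-subalgebra $\aB_0$, and a
faithful $^*$-representation $\pi_\aB$ on a Hilbert space $\hH_\aB$ that
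carries a self-adjoint operator $D$ with compact resolvent. Each $\pi_\aB(b)$,
$b\in\aB_0$, is required to preserve $\dom D$ and to have bounded commutator
with $D$. We omit $\pi_\aB$ from the notation.

\paragraph*{About C$^*$-dynamical systems}
Let $\alpha$ be a strongly continuous action of $G$ on a unital C$^*$-algebra
$\aA$, and put $\aB:=\aA^G$. Averaging gives a faithful conditional expectation
$E:=\int_G\alpha_g\,dg$ onto $\aB$. We call a matrix
$x\in\aA\otimes\mathcal L(V_\rho,V_{\rho'})$ \emph{equivariant} if
\[
  \alpha_g(x)=(\rho'_g)^{-1}\,x\,\rho_g\qquad\text{for all }g\in G.
\]
Products, adjoints and amplifications of equivariant matrices are equivariant.
An equivariant matrix between spaces with trivial action has entries in $\aB$.
By the Peter--Weyl theorem, the entries of the equivariant columns
$x\in(\aA\otimes V_\sigma)^G$, $\sigma\in\Irr(G)$, span a dense subspace of
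$\aA$.

\section{Lifting spectral triples}\label{sec:lift}

We work with the data of \cite[Sec.~5]{SW}:
\begin{itemize}
\item an action $\alpha$ of $G$ on $\aA$ as above, with fixed point algebra
  $\aB$;
\item for each $\sigma\in\Irr(G)$, a finite-dimensional Hilbert space
  $\hH_\sigma$ with trivial action and an equivariant isometry
  $s_\sigma\in\aA\otimes\mathcal L(V_\sigma,\hH_\sigma)$, where $\hH_1=\C$ and
  $s_1=1$;
\item a spectral triple $(\aB_0,\pi_\aB,\hH_\aB,D)$ on $\aB$.
\end{itemize}
Such isometries exist exactly when the action is free \cite[Lem.~3.2]{SW3}.
We use freeness in no other form.

\begin{defn}[{\cite[Def.~5.1]{SW}}]
A spectral triple $(\aA_0,\pi_\aA,\hH_\aA,D_\aA)$ on $\aA$ with
$\aB_0\subseteq\aA_0$ \emph{lifts} the given one if some isometry
$t:\hH_\aB\to\hH_\aA$ maps $\dom D$ into $\dom D_\aA$ and satisfies
$D_\aA t=tD$ on $\dom D$ and $\pi_\aA(b)t=tb$ for all $b\in\aB_0$.
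\end{defn}

For a general $\rho$, choose isometric intertwiners
$v_i:V_{\sigma_i}\to V_\rho$ with $\sum_i v_iv_i^*=1$. Put
$\hH_\rho:=\bigoplus_i\hH_{\sigma_i}$, and let $s_\rho$ be the column with
blocks $s_{\sigma_i}v_i^*$. This is again an equivariant isometry. By Schur's
lemma, other choices only multiply it on the left by a unitary with scalar
entries, which affects nothing below. The \emph{factor system} consists of the
following matrices over $\aB$:
\[
  p_\rho:=s_\rho s_\rho^*,\qquad
  \gamma_\tau(b):=s_\tau\,b\,s_\tau^*,\qquad
  \omega(\sigma,\tau):=
  s_{\sigma\otimes\tau}\,(s_\sigma^*\otimes 1_{V_\tau})\,
  (1_{\hH_\sigma}\otimes s_\tau^*).
\]
The two conditions of \cite{SW} are these.
\begin{itemize}
\item[(S)] The matrices $\gamma_\tau(b)$ and $\omega(\sigma,\tau)$ have entries
  in $\aB_0$ for all $b\in\aB_0$ and $\sigma,\tau\in\Irr(G)$.
\item[(U)] For each $b\in\aB_0$ and each $\sigma\in\Irr(G)$,
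  \[
    \sup_\tau\,\norm{[D,\gamma_\tau(b)]}<\infty
    \qquad\text{and}\qquad
    \sup_\tau\,\norm{[D,\omega(\sigma,\tau)]}<\infty .
  \]
\end{itemize}
We assume (S) from now on. Condition (U) is assumed only where it is mentioned.

\subsection{Lifting the algebra}

Let $\aA_0$ be the linear span of the entries of the matrices $s_\sigma^*b$
with $\sigma\in\Irr(G)$ and $b\in\aB_0$. It contains the entries of
$s_\rho^*y$ for every $\rho$ and every matrix $y$ over $\aB_0$.

\begin{lemma}\label{lem:algebra}
The space $\aA_0$ is a dense, $G$-invariant, unital $^*$-subalgebra of $\aA$.
Its elements are $G$-finite, and $E(\aA_0)=\aA_0^G=\aB_0$.
\end{lemma}

\begin{proof}
The identity $\alpha_g(s_\sigma^*b)=\sigma_g^{-1}s_\sigma^*b$ gives invariance
and $G$-finiteness. It also gives $E(s_\sigma^*b)=0$ for $\sigma\ne1$, while
$s_1^*b=b$. Hence $E(\aA_0)=\aA_0^G=\aB_0$. An equivariant column
$x\in(\aA\otimes V_\sigma)^G$ equals $s_\sigma^*(s_\sigma x)$, and $s_\sigma x$
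has entries in $\aB$. Hence $\aA_0$ is dense.

Since the $s_\rho$ are isometries, the definitions give, for $b,c\in\aB_0$,
\[
  s_\sigma^*b\;s_\tau^*c
  =s_{\sigma\otimes\tau}^*\,\omega(\sigma,\tau)\,\gamma_\tau(b)\,c
  \qquad\text{and}\qquad
  s_\sigma\otimes1_{V_\tau}
  =s_\tau^*\,\omega(\sigma,\tau)^*\,s_{\sigma\otimes\tau}.
\]
By the first identity and (S), $\aA_0$ is an algebra. In the second, take
$\tau\cong\bar\sigma$ and apply both sides to an invariant vector
$\iota=\sum_j e_j\otimes f_j$, where $(e_j)$ and $(f_j)$ are orthonormal bases
of $V_\sigma$ and $V_\tau$. On the left we get $\sum_j s_\sigma e_j\otimes f_j$,
which has the same entries as $s_\sigma$. On the right,
$s_{\sigma\otimes\tau}\iota$ has scalar entries, because $\iota$ is invariant
and $s_1=1$. So the entries of $s_\sigma$ lie in $\aA_0$, and therefore so do
those of $(s_\sigma^*b)^*=b^*s_\sigma$.
\end{proof}

\subsection{Lifting the \texorpdfstring{$^*$}{*}-representation}

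Let $\hK$ be the Hausdorff completion of $\aA\otimes_\alg\hH_\aB$ for the form
$\langle a\otimes\xi,a'\otimes\xi'\rangle:=\langle\xi,E(a^*a')\xi'\rangle$.
The algebra $\aA$ acts on $\hK$ by left multiplication; this is the induced
representation \cite{R}. The group acts by $u_g:=\alpha_g\otimes1$, and
$u_gau_g^{-1}=\alpha_g(a)$. Thus equivariant matrices act as intertwiners. We
identify $\xi\in\hH_\aB$ with $1\otimes\xi$, which respects the action of
$\aB$, and put
\[
  \cE:=\operatorname{span}\{a\xi: a\in\aA_0,\ \xi\in\dom D\}.
\]
This is a dense subspace of $G$-finite vectors, invariant under $\aA_0$ and $G$.

\begin{lemma}\label{lem:rep}
The representation of $\aA$ on $\hK$ is faithful. For each $\rho$, the matrix
$s_\rho$ restricts to a unitary $\hK[\rho]\to p_\rho(\hH_\aB\otimes\hH_\rho)$
that maps $\cE[\rho]$ onto $p_\rho(\dom D\otimes\hH_\rho)$.
\end{lemma}

\begin{proof}
Faithfulness follows from $\norm{a\xi}^2=\langle\xi,E(a^*a)\xi\rangle$. Since
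$\int_G u_g(a\xi)\,dg=E(a)\xi$, we have $\hK^G=\hH_\aB$ and $\cE^G=\dom D$. The
matrices $s_\rho$ and $s_\rho^*$ are equivariant and have entries in $\aA_0$.
They therefore map $\hK[\rho]$ and $\hH_\aB\otimes\hH_\rho$ into each other,
and likewise $\cE[\rho]$ and $\dom D\otimes\hH_\rho$. Now use
$s_\rho^*s_\rho=1$ and $s_\rho s_\rho^*=p_\rho$.
\end{proof}

Put $\hH:=\bigoplus_\tau\hH_\tau\otimes\bar V_\tau$, and let
$p:=\bigoplus_\tau p_\tau\otimes1$ act on $\hH_\aB\otimes\hH$. By \eqref{eq:PW}
and Lemma~\ref{lem:rep},
\[
  W:=\bigoplus_\tau s_\tau\otimes1:\ \hK\to p(\hH_\aB\otimes\hH)
\]
is unitary. We define $\pi_\aA(a):=WaW^*$.

\begin{remark}
This is the representation used in \cite{SW}. There, $L^2(G)$ is identified
with $\bigoplus_\tau V_\tau\otimes\bar V_\tau$ by sending $v\otimes\bar w$ to
the function $(\dim V_\tau)^{1/2}\langle w,\tau_gv\rangle$. An element $a$ acts
on $p(\hH_\aB\otimes\hH)$ by $s\,j(a)s^*$, where
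$s=\bigoplus_\tau s_\tau\otimes1$ and $j(a)(g)=\alpha_g^{-1}(a)$. To compare,
define $J:\hK\to L^2(G,\hK)$ by $(J\zeta)(g):=u_g^{-1}\zeta$. Then
$j(a)J=Ja$. Moreover, $J$ is the inclusion of \eqref{eq:PW} into
$\bigoplus_\tau\hK\otimes V_\tau\otimes\bar V_\tau$, so $sJ=W$. Hence
$s\,j(a)s^*W=sJa=Wa$.
\end{remark}

\subsection{Lifting the Dirac operator}

\subsubsection{The horizontal part}

Let $D_h:\cE\to\hK$ be the equivariant map with $D_h[\tau]:=s_\tau^*Ds_\tau$
for $\tau\in\Irr(G)$. By Lemma~\ref{lem:rep}, $D_h[\tau]$ is unitarily
equivalent to $p_\tau Dp_\tau$. Since $p_\tau=\gamma_\tau(1)$ has entries in
$\aB_0$, Lemma~\ref{lem:compress} shows that $D_h[\tau]$ is self-adjoint with
compact resolvent. The defining formula holds for every $\rho$, because
$D_h\otimes1$ commutes with the intertwiners $v_i$:
\begin{equation}\label{eq:Dh}
  D_h[\rho]=\sum_i v_i\,D_h[\sigma_i]\,v_i^*=s_\rho^*Ds_\rho .
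\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $x\in\aA_0\otimes\mathcal L(V_\rho,V_{\rho'})$ be equivariant, and put
$y_\tau:=s_{\rho'\otimes\tau}\,x\,s_{\rho\otimes\tau}^*$. Then $y_\tau$ has
entries in $\aB_0$, and the norm of $[D_h,x]$ on $\cE\otimes V_\rho$ is
\[
  \norm{[D_h,x]}
  =\sup_\tau\,\norm{p_{\rho'\otimes\tau}\,[D,y_\tau]\,p_{\rho\otimes\tau}} .
\]
\end{lemma}

\begin{proof}
The matrix $y_\tau$ is equivariant between spaces with trivial action, so its
entries lie in $\aA_0^G=\aB_0$. It satisfies
$s_{\rho'\otimes\tau}x=y_\tau s_{\rho\otimes\tau}$ and
$xs_{\rho\otimes\tau}^*=s_{\rho'\otimes\tau}^*y_\tau$. The map $C:=[D_h,x]$ is
equivariant, because $D_h$ and $x$ are. On
$(\cE\otimes V_\rho)[\tau]=\cE[\rho\otimes\tau]$, Equation~\eqref{eq:Dh} gives
\[
  C[\tau]
  =s_{\rho'\otimes\tau}^*Ds_{\rho'\otimes\tau}\,x
   -x\,s_{\rho\otimes\tau}^*Ds_{\rho\otimes\tau}
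  =s_{\rho'\otimes\tau}^*\,[D,y_\tau]\,s_{\rho\otimes\tau}.
\]
The claim follows from \eqref{eq:sup} and Lemma~\ref{lem:rep}.
\end{proof}

\begin{corollary}\label{cor:comm}
If \textup{(U)} holds, then $[D_h,a]$ is bounded on $\cE$ for every
$a\in\aA_0$.
\end{corollary}

\begin{proof}
For $x=b\in\aB_0$ we have $y_\tau=\gamma_\tau(b)$. For $x=s_\sigma^*$ we have
$\rho'=\sigma$, while $\rho$ is the trivial action on $\hH_\sigma$. Then
$s_{\rho\otimes\tau}=1_{\hH_\sigma}\otimes s_\tau$ and
$y_\tau=\omega(\sigma,\tau)$. By Lemma~\ref{lem:key} and (U), $D_h$ thus has
bounded commutators with $b$ and with the entries of $s_\sigma^*$. The Leibniz
rule finishes the proof.
\end{proof}

\subsubsection{The vertical part}

For a $G$-finite element of $\hK$ or $\aA$, let $\partial_k$ denote the
derivative of its orbit along $\exp(tX_k)$ at $t=0$. On $\cE\otimes S$ put
\[
  \hat D_v:=\sum_k\partial_k\otimes F_k=\bigoplus_\tau1\otimes T_\tau .
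\]
For $a\in\aA_0$, differentiating $u_ga\zeta=\alpha_g(a)u_g\zeta$ yields the
bounded commutator
\begin{equation}\label{eq:vcomm}
  [\hat D_v,a]=\sum_k\partial_k(a)\otimes F_k .
\end{equation}

\subsubsection{The sum of the two parts}

As in \cite{SW}, fix a self-adjoint unitary $\varepsilon$ on $S$ that
anticommutes with every $T_\tau$. For instance, after doubling $S$ if
necessary, one can take a grading for which the $F_k$ are odd. Fix also a unit
vector $e\in S$ with $\varepsilon e=e$. Such a vector exists automatically if
$\dim G>0$; for finite $G$ one chooses $\varepsilon\ne-1$.

\begin{lemma}\label{lem:sum}
For each $\tau\in\Irr(G)$, let $Q_\tau$ be a self-adjoint operator with compact
resolvent, and put $Z_\tau:=Q_\tau\otimes1\otimes\varepsilon+1\otimes T_\tau$
on $\dom Q_\tau\otimes\bar V_\tau\otimes S$. Then the algebraic direct sum $Z$
of the $Z_\tau$ is essentially self-adjoint, and $\bar Z$ has compact
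resolvent.
\end{lemma}

\begin{proof}
The first summand of $Z_\tau$ is a finite direct sum of copies of $\pm Q_\tau$,
and the second is bounded and self-adjoint. Hence $Z_\tau$ is self-adjoint with
compact resolvent. In particular $Z\pm i$ have dense range, so $Z$ is
essentially self-adjoint. The two summands anticommute, whence
\[
  \norm{Z_\tau\zeta}^2
  =\norm{(Q_\tau\otimes1\otimes\varepsilon)\zeta}^2
   +\norm{(1\otimes T_\tau)\zeta}^2
  \ge m_\tau^2\norm{\zeta}^2 .
\]
So $\norm{(Z_\tau+i)^{-1}}\le(1+m_\tau^2)^{-1/2}$. By Lemma~\ref{lem:vertical},
the operator $(\bar Z+i)^{-1}=\bigoplus_\tau(Z_\tau+i)^{-1}$ is the norm limit
of its finite partial sums, which are compact.
\end{proof}

Taking $Q_\tau=D\otimes1_{\hH_\tau}$, we obtain the essentially self-adjoint
operator
\[
  \Dref:=\bigoplus_\tau
  \bigl(D\otimes1\otimes1\otimes\varepsilon+1\otimes1\otimes T_\tau\bigr)
  \quad\text{on}\quad
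  \cC:=\bigoplus_\tau^\alg\dom D\otimes\hH_\tau\otimes\bar V_\tau\otimes S .
\]
The operator of the same name in \cite{SW} is a symmetric extension of this
one, so both have the same closure $\Drefbar$. Note that $p\cC\subseteq\cC$.
Let $\hH_\aA:=p(\hH_\aB\otimes\hH\otimes S)$, and amplify $W$ and $\pi_\aA$ by
$1_S$.

\begin{theorem}\label{thm:main}
Assume \textup{(S)}. On $p\cC$ we have
\begin{equation}\label{eq:DA}
  p\Dref\,p=W\bigl(D_h\otimes\varepsilon+\hat D_v\bigr)W^* ,
\end{equation}
and the closure $D_\aA$ of this operator on $\hH_\aA$ has the following
properties.
\begin{enumerate}
\item $D_\aA$ is self-adjoint and has compact resolvent.
\item If $\sup_\tau\norm{[D,p_\tau]}<\infty$, in particular if \textup{(U)}
  holds, then $D_\aA=p\Drefbar\,p$ with domain $p\dom\Drefbar$.
\item If \textup{(U)} holds, then $\pi_\aA(a)$ preserves $\dom D_\aA$ and
  $[D_\aA,\pi_\aA(a)]$ is bounded for all $a\in\aA_0$.
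\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:rep} gives $W(\cE\otimes S)=p\cC$. Equation~\eqref{eq:DA} holds
on each summand because $s_\tau D_h[\tau]s_\tau^*=p_\tau Dp_\tau$.
\begin{enumerate}
\item Apply Lemma~\ref{lem:sum} with $Q_\tau=D_h[\tau]$.
\item Condition (U) with $b=1$ gives the stated bound. Given this bound,
  $[\Dref,p]=\bigoplus_\tau[D,p_\tau]\otimes1\otimes\varepsilon$ is bounded on
  $\cC$. So Lemma~\ref{lem:compress} applies to $\Drefbar$ and $p$. The
  resulting self-adjoint operator extends the essentially self-adjoint
  operator \eqref{eq:DA}, and hence equals $D_\aA$.
\item The element $a$ preserves $\cE\otimes S$. Its commutator with
  $D_h\otimes\varepsilon+\hat D_v$ is bounded there by Corollary~\ref{cor:comm}
  and \eqref{eq:vcomm}. Both properties pass to the closure. \qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{cor:main}
Under \textup{(S)} and \textup{(U)}, $(\aA_0,\pi_\aA,\hH_\aA,D_\aA)$ is a
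spectral triple on $\aA$ that lifts $(\aB_0,\pi_\aB,\hH_\aB,D)$.
\end{corollary}

\begin{proof}
It is a spectral triple by Lemmas~\ref{lem:algebra} and~\ref{lem:rep} and
Theorem~\ref{thm:main}. The summand of $\hH_\aA$ for $\tau=1$ is
$\hH_\aB\otimes S$. On it, $\pi_\aA(b)=b\otimes1$ for $b\in\aB$, and
$D_\aA=D\otimes\varepsilon$. So $t\xi:=\xi\otimes e$ is the required isometry.
\end{proof}

\begin{remark}
Since Lemma~\ref{lem:key} is an equality, the same proof shows that the
conclusion of Theorem~\ref{thm:main}(3) holds if and only if
\[
  \sup_\tau\,\norm{p_\tau[D,\gamma_\tau(b)]p_\tau}<\infty
  \qquad\text{and}\qquad
  \sup_\tau\,\norm{p_{\sigma\otimes\tau}[D,\omega(\sigma,\tau)]
  (1\otimes p_\tau)}<\infty
\]
for all $b\in\aB_0$ and $\sigma\in\Irr(G)$. For Abelian $G$, compare the
spectral regularity condition of \cite{W}.
\end{remark}

\section{Example: The 2-torus}\label{sec:example}

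We show that the bound in Theorem~\ref{thm:main}(2) cannot be omitted. Let
$\aA=C(\T^2)$ with coordinate functions $z$ and $w$, and let $G=\T$ act by
$\alpha_g(z)=z$ and $\alpha_g(w)=gw$. On $\aB=C(\T)$ take
$\aB_0=\C[z,z^{-1}]$, $\hH_\aB=L^2(\T)$ and $Dz^m=mz^m$. Index the characters
$g\mapsto g^k$ by $k\in\Z$, and normalize the inner product on $\Lie(G)$ so
that $T_k^2=k^2$. Choose
\[
  s_0:=1,\qquad
  s_k:=\frac{w^k}{\sqrt2}\begin{pmatrix}z^{k^2}\\ z^{-k^2}\end{pmatrix}
  \quad(k\ne0).
\]
All entries are Laurent polynomials, so (S) holds. However,
$\norm{[D,p_k]}=k^2$ is unbounded.

Here $\hK=L^2(\T^2)$ and $\hK[k]=w^{-k}L^2(\T)$. Since
$z^{-k^2}Dz^{k^2}+z^{k^2}Dz^{-k^2}=2D$, we have
$D_h(z^mw^{-k})=m\,z^mw^{-k}$. Thus $W^*D_\aA W$ is the flat Dirac operator of
the torus, and it multiplies the norm of $z^mw^{-k}\otimes e$ by
$(m^2+k^2)^{1/2}$.

Let $\zeta\in\hH_\aB\otimes\hH\otimes S$ have component
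$k^{-2}\binom10\otimes e$ in the $k$-th summand for $k\ge1$, and component zero
in the others. Then $\zeta\in\dom\Drefbar$, because $D$ annihilates constant
functions and $\sum_k k^{-4}k^2<\infty$. On the other hand,
\[
  W^*p\zeta=\frac1{\sqrt2}\sum_{k\ge1}k^{-2}\,z^{-k^2}w^{-k}\otimes e
  \qquad\text{and}\qquad
  \sum_{k\ge1}k^{-4}(k^4+k^2)=\infty,
\]
so $p\zeta\notin\dom D_\aA$. Every symmetric extension of \eqref{eq:DA} is
contained in $D_\aA$. Consequently, no symmetric operator with domain
$p\dom\Drefbar$ agrees with $p\Dref\,p$ on $p\cC$. Under (S) alone, the first
assertion of \cite[Thm.~5.13]{SW} must therefore be read as in
Theorem~\ref{thm:main}(1).

\appendix

\section{Proofs of the preliminary lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
On $\dom Q$ consider the symmetric operator
\[
  Q':=pQp+(1-p)Q(1-p)=Q+(2p-1)[Q,p].
\]
It is a bounded perturbation of $Q$. So it is self-adjoint, and it has compact
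resolvent if $Q$ does. It commutes with $p$, hence so do $(Q'\pm i)^{-1}$.
Their restrictions to the range of $p$ are the inverses of $pQp\pm i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertical}]
The positive operator $-\sum_k d\bar\tau(X_k)^2$ does not depend on the
orthonormal basis. By $\Ad$-invariance it therefore commutes with
$\bar\tau(G)$, so it is a scalar $c_\tau^2$ with $c_\tau\ge0$. Choosing a basis
that contains a given unit vector shows that
$\norm{d\bar\tau(X)}\le c_\tau\norm{X}$ for all $X\in\Lie(G)$. With
$\kappa:=\sum_{j<k}\norm{[X_j,X_k]}$, the Clifford relations give
\[
  T_\tau^2=c_\tau^2+\sum_{j<k}d\bar\tau([X_j,X_k])\otimes F_jF_k
  \ \ge\ c_\tau^2-\kappa c_\tau .
\]
Thus $m_\tau\le R$ implies $c_\tau\le r:=R+\kappa+1$.

The set $U:=\{\exp X:\norm{X}\le1/(2r)\}$ is a compact neighbourhood of the
identity, so its Haar measure $|U|$ is positive. If $c_\tau\le r$ and
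$g=\exp X$ with $\norm{X}\le1/(2r)$, then
$\norm{\bar\tau_g-1}\le\norm{d\bar\tau(X)}\le\frac12$. So the character
$\chi_\tau$ has real part at least $\frac12$ on $U$, and
$|\langle\chi_\tau,1_U\rangle|\ge|U|/2$. The irreducible characters are
orthonormal in $L^2(G)$ and $\norm{1_U}_2^2=|U|$. By Bessel's inequality there
are at most $4/|U|$ such $\tau$.
\end{proof}

\end{document}
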